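\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Sym}{\mathit{Sym}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\arcs}{\mathrm{arcs}}
\newcommand{\uk}{\underline{k}}

\title{On the Computation of Symmetric Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Symmetric homology is the analogue of cyclic homology based on the category
$\Delta S$. Short, self-contained proofs are given of Ault's main results on
its computation. The spectral sequence built from the complexes
$\Sym_*^{(p)}$ is obtained from a single projective resolution, which is exact
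because a simplex is contractible. Neither an augmentation nor a basis is
needed, only a linear splitting of the unit. The connectivity of
$\Sym_*^{(p)}$ is proved by a direct induction, and it follows that an algebra
which is a finite module over a Noetherian ring has finitely generated
symmetric homology in each degree. Finally, the partial resolution that
computes $HS_0$ and $HS_1$ is shown to be exact by a short cocycle argument.
\end{abstract}

\maketitle

\section{Introduction and Definitions}

Throughout, $k$ is a commutative ring and $A$ is an associative, unital
$k$-algebra. Fiedorowicz~\cite{F} introduced the groups
$HS_*(A)=\Tor_*^{\Delta S}(\uk,B_*^{sym}A)$. The main tool for computing them
is a spectral sequence, announced by Ault and Fiedorowicz~\cite{AF} and
constructed in Ault's dissertation~\cite[Ch.~4]{A1} (see also~\cite{A2}). Its
first term is made from certain finite complexes $\Sym_*^{(p)}$. We shall prove
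it in the following form; the notation is explained below.

\begin{theorem}\label{thm.ss}
Suppose that the unit map $k\to A$ has a $k$-linear retraction, with kernel
$I$. There is a spectral sequence converging strongly to $\widetilde{H}S_*(A)$,
with
\[
 E^1_{p,q}\cong \Tor^{k\Sigma_{p+1}}_{p+q}\big(\Sym_*^{(p)},\,I^{\otimes(p+1)}\big),
 \qquad p\geq 0.
\]
If $I$ is free with basis $X$, and $G_u$ denotes the isotropy group of a
representative of the orbit $u\in X^{p+1}/\Sigma_{p+1}$, then
\[
 E^1_{p,q}\cong\bigoplus_u H_{p+q}\big(E_*G_u\otimes_{G_u}\Sym_*^{(p)}\big)
 \cong\bigoplus_u \widetilde H_{p+q}\big(EG_u\ltimes_{G_u}
 |N\mathcal S_p/N\mathcal S'_p|;\,k\big).
\]
\end{theorem}

Ault's theorem is the case of an augmented algebra whose augmentation ideal is
free of countable rank. Only finitely many terms occur in each total degree,
because of a result of Vre\'cica and \v{Z}ivaljevi\'c~\cite{VZ}, which we also
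prove.

\begin{theorem}\label{thm.conn}
$H_s(\Sym_*^{(p)})=0$ for $s\leq\lfloor\frac23(p-1)\rfloor$.
\end{theorem}

\begin{cor}\label{cor.fg}
If $k$ is Noetherian and $A$ is finitely generated as a $k$-module, then every
$HS_i(A)$ is a finitely generated $k$-module.
\end{cor}

The explicit calculations in~\cite{A1} rest on one further
theorem~\cite[\S6.1]{A1}.

\begin{theorem}\label{thm.low}
For every $A$, the groups $HS_0(A)$ and $HS_1(A)$ are the homology in degrees
$0$ and $1$ of
\[
 0\longleftarrow A\stackrel{\partial_1}{\longleftarrow}A^{\otimes3}
 \stackrel{\partial_2}{\longleftarrow}A^{\otimes4}\oplus A,
\]
where $\partial_1(a\otimes b\otimes c)=abc-cba$, \
$\partial_2(a)=1\otimes a\otimes1$, and
\[
 \partial_2(a\otimes b\otimes c\otimes d)=ab\otimes c\otimes d
 +d\otimes ca\otimes b+bca\otimes1\otimes d+d\otimes bc\otimes a.
\]
\end{theorem}

Ault reaches Theorem~\ref{thm.ss} by enlarging $\Delta S$ to $\Delta S_+$,
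resolving $A$ by tensor algebras, reducing the standard resolution to
epimorphisms, comparing two equivariant nerves, and passing to a cubical cell
structure. We keep his idea of filtering by degree, but apply it to the functor
$B_*^{sym}A$ itself. The filtration quotients are then resolved by
Lemma~\ref{lem.res}, which replaces all of those steps. That lemma is a
multilinear form of the classical cobar resolution of a square-zero algebra
(see~\cite{LV}). Resolutions of Koszul type have been used by Berest and
Ramadoss to compute symmetric homology, after identifying it with
representation homology in characteristic $0$~\cite{BR1} and, for flat
algebras, with derived $E_\infty$-ification over any ring~\cite{BR2}. No such
identification is needed here.

The proof of Theorem~\ref{thm.low} in~\cite{A1} is a rewriting procedure in
thirteen steps, combined with a count of basis elements. Ours keeps the
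elementary identities with which that procedure begins, and the device of
treating one letter at a time, but it needs no normal form. Only standard
homological algebra is assumed. The other subjects of~\cite{A1}, such as
homology operations, are not treated.

\subsection{The category $\Delta S$}

We use the description of $\Delta S$ by non-commutative sets~\cite{FL,P}. Up to
equivalence, its objects are the non-empty finite sets, and $[m]$ denotes
$\{0,\ldots,m\}$. A morphism is a set map with a total order on each fiber. A
fiber of $hg$ is ordered by concatenating fibers of $g$ in the order prescribed
by $h$. A \emph{$\Delta S$-module} is a covariant functor from $\Delta S$ to
$k$-modules. The symmetric bar construction is the module
$B_*^{sym}A:T\mapsto A^{\otimes T}$, on which a morphism acts by multiplying
along its ordered fibers, an empty product being $1$.

\subsection{Homology of $\Delta S$-modules}

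Let $\uk$ be the constant functor, of either variance, and put
$H_*(\Delta S;M)=\Tor_*^{\Delta S}(\uk,M)$. The functors $P_Z=k[\Mor(Z,-)]$ and
$P^Z=k[\Mor(-,Z)]$ are projective, and
\[
 \uk\otimes_{\Delta S}P_Z\cong k,\qquad P^Z\otimes_{\Delta S}M\cong M(Z).
\]
One may compute $H_*(\Delta S;M)$ by resolving either variable, or from the
standard complex $C_i(M)=\bigoplus_{T_0\to\cdots\to T_i}M(T_0)$
\cite[App.~II.3]{GZ}. The functor $C_*$ is exact and preserves directed unions.

When the unit of $A$ splits, $\uk=B_*^{sym}k$ is a submodule of $B_*^{sym}A$,
and we set $\widetilde{H}S_*(A)=H_*(\Delta S;B_*^{sym}A/\uk)$. As Ault observes,
the natural maps $T\to T\amalg\{*\}\gets\{*\}$ contract the nerve of
$\Delta S$, so $H_*(\Delta S;\uk)$ is $k$ in degree $0$. For augmented $A$,
therefore, $HS_*(A)\cong k\oplus\widetilde{H}S_*(A)$.

For a complex $C$ of right $kG$-modules and a left module $V$, we write
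$\Tor_*^{kG}(C,V)=H_*(C\otimes_GF)$, where $F$ is a free resolution of $V$. The
standard resolution of $k$ is $E_*G$. Left and right actions are interchanged
by inversion when necessary, and $C[1]$ is $C$ with degrees raised by one.

\section{A Spectral Sequence for $HS_*(A)$}

\subsection{The complex $\Sym_*^{(p)}$}\label{sec.sym}

Let $Z$ be a set with $n=p+1$ elements and let $\Sigma_n$ be its permutation
group. An \emph{arc} is an ordered pair $(u,v)$ of distinct elements of $Z$; it
\emph{leaves} $u$ and \emph{enters} $v$. A \emph{forest} is a set of arcs that
form disjoint directed paths. The non-empty forests are the simplices of the
cycle-free chessboard complex $\Omega_n$.

\begin{definition}
$\Sym_s^{(p)}$ is the span of the exterior products
$\alpha_1\wedge\cdots\wedge\alpha_s$ for which $\{\alpha_1,\ldots,\alpha_s\}$
is a forest. The differential is the alternating sum of the deletions of one
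arc.
\end{definition}

This is Ault's complex, in the form found in~\cite{VZ}. Indeed, his generators
are tensor products of non-empty monomials that together use each element of
$Z$ once. Send such a tensor to the exterior product of its pairs of adjacent
letters, read from left to right. Exchanging two neighboring monomials with $a$
and $b$ adjacent pairs gives the sign $(-1)^{ab}$, and cutting a monomial
deletes an arc. These are his relations and his faces.

In the same way, his poset $\mathcal S_p$ is the set of forests ordered by
inclusion, and $\mathcal S'_p$ consists of the non-empty ones. Thus
$|N\mathcal S'_p|$ is the barycentric subdivision of $\Omega_n$, and
$|N\mathcal S_p|$ is the cone on it. Since $\Sym_*^{(p)}$ is the chain complex
of the cone on $\Omega_n$ relative to $\Omega_n$, subdivision is an equivariant
quasi-isomorphism $\Sym_*^{(p)}\to C_*(N\mathcal S_p,N\mathcal S'_p;k)$. So for
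each subgroup $G\subset\Sigma_n$,
\begin{equation}\label{eq.top}
 H_*\big(E_*G\otimes_G\Sym_*^{(p)}\big)\cong
 \widetilde H_*\big(EG\ltimes_G|N\mathcal S_p/N\mathcal S'_p|;\,k\big),
\end{equation}
where $EG\ltimes_GY=(EG\times_GY)/(EG\times_G*)$, and a quotient by the empty
space adds a basepoint. Ault writes the left side as a half-smash product as
well. As $\Sym_*^{(p)}$ is already a reduced complex, that notation is to be
read as in~\eqref{eq.top}.

\subsection{A projective resolution}

Let $J_n$ be the quotient of $P_Z$ by the span of the non-injective morphisms.
The injections $Z\to T$ form a basis of $J_n(T)$, so $J_n(T)$ is a free right
$k\Sigma_n$-module.

For a morphism $g:Z\to T$, let $\arcs(g)$ be the forest of all pairs $(u,v)$
such that $v$ immediately follows $u$ in a fiber of $g$. It is empty exactly
when $g$ is injective, and $\arcs(g)\subset\arcs(hg)$. Hence there is a
$\Sigma_n$-invariant subcomplex of $\Delta S$-modules
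\[
 K_*=\mathrm{span}\big\{\alpha_1\wedge\cdots\wedge\alpha_s\otimes g\ :\
 \alpha_1,\ldots,\alpha_s\in\arcs(g)\big\}\ \subset\ \Sym_*^{(p)}\otimes P_Z,
\]
with $K_0=P_Z$.

\begin{lemma}\label{lem.res}
$K_*\to J_n$ is a projective resolution, and
$\uk\otimes_{\Delta S}K_*\cong\Sym_*^{(p)}$ equivariantly.
\end{lemma}

\begin{proof}
Decompose $K_*(T)$ according to $g$. The summand belonging to $g$ is the
augmented chain complex of the simplex with vertex set $\arcs(g)$. It is
acyclic unless $g$ is injective, and then it is $k$ in degree $0$. So $K_*$
resolves $J_n$.

Now decompose $K_s$ according to the forest
$\sigma=\{\alpha_1,\ldots,\alpha_s\}$. Let $Z/\sigma$ be the set of paths of
$\sigma$, isolated points included, and order each fiber of $Z\to Z/\sigma$
along its path. A morphism $g$ factors through $Z\to Z/\sigma$ if and only if
$\sigma\subset\arcs(g)$, and the factorization is unique. The summand belonging
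to $\sigma$ is therefore $P_{Z/\sigma}$. It is projective, and
$\uk\otimes_{\Delta S}P_{Z/\sigma}\cong k$. Consequently the equivariant chain
map $\omega\otimes g\mapsto\omega$ induces the asserted isomorphism.
\end{proof}

\begin{prop}\label{prop.layer}
For every left $k\Sigma_n$-module $V$,
\[
 H_*(\Delta S;\,J_n\otimes_{\Sigma_n}V)\cong
 \Tor_*^{k\Sigma_n}\big(\Sym_*^{(n-1)},V\big).
\]
\end{prop}

\begin{proof}
Let $F\to V$ be a free resolution. Each $K_s\otimes_{\Sigma_n}F_t$ is a sum of
copies of $K_s$, hence projective. The maps
\[
 K_*\otimes_{\Sigma_n}F\longrightarrow J_n\otimes_{\Sigma_n}F
 \longrightarrow J_n\otimes_{\Sigma_n}V
\]
are quasi-isomorphisms, the first because $F$ is free and the second because
each $J_n(T)$ is free. Apply $\uk\otimes_{\Delta S}-$ to this projective
resolution and use Lemma~\ref{lem.res}.
\end{proof}

\subsection{Filtering by degree}

\begin{proof}[Proof of Theorem~\ref{thm.ss}]
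The splitting $A=k1\oplus I$ gives
$A^{\otimes T}=\bigoplus_{U\subset T}I^{\otimes U}$, with the unit placed in the
positions outside $U$. A morphism $g$ carries $I^{\otimes U}$ into the summands
indexed by subsets of $g(U)$. If $g$ is injective on $U$, it simply relabels
$I^{\otimes U}$ as $I^{\otimes g(U)}$. Hence the summands with $\#U\leq p+1$
form a submodule $\mathscr G_p\subset B_*^{sym}A$, with $\mathscr G_{-1}=\uk$,
and $g\otimes y\mapsto g_*(y)$ defines an isomorphism
\[
 J_{p+1}\otimes_{\Sigma_{p+1}}I^{\otimes(p+1)}\cong
 \mathscr G_p/\mathscr G_{p-1}.
\]
The filtration of $C_*(B_*^{sym}A/\uk)$ by the complexes
$C_*(\mathscr G_p/\uk)$ is bounded below and exhaustive. Its spectral sequence
therefore converges strongly \cite[Thm.~5.5.1]{W}, and
$E^1_{p,q}=H_{p+q}(\Delta S;\mathscr G_p/\mathscr G_{p-1})$ is given by
Proposition~\ref{prop.layer}.

If $I$ has basis $X$, then $I^{\otimes(p+1)}=\bigoplus_uk[\Sigma_{p+1}/G_u]$.
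Resolving the summand of $u$ by $k\Sigma_{p+1}\otimes_{G_u}E_*G_u$ gives the
second formula for $E^1$, and~\eqref{eq.top} gives the third.
\end{proof}

\begin{rmk}
If $I^2=0$, then $g_*$ kills $I^{\otimes U}$ unless $g$ is injective on $U$.
The filtration splits, and we recover Ault's result that the spectral sequence
collapses at $E^1$.
\end{rmk}

\section{Connectivity of $\Sym_*^{(p)}$}

\subsection{The connectivity bound}

Let $Z$ have $m+e$ elements, of which $e$ are called \emph{terminal} and $m$
\emph{ordinary}. Let $D(m,e)$ be the complex spanned by the forests in which no
arc leaves a terminal element, so that $D(p+1,0)=\Sym_*^{(p)}$. Three
operations preserve this family of complexes.
\begin{enumerate}
\item[(i)] Forbidding the arcs that leave an ordinary element makes it
terminal. The result is $D(m-1,e+1)$.
\item[(ii)] Forbidding the arcs that enter a terminal element isolates it. The
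result is $D(m,e-1)$.
\item[(iii)] The forests containing a given arc $(u,v)$ correspond, by
contracting that arc, to the forests on $Z/(u\sim v)$, where the new element is
terminal if and only if $v$ is. With the deletion of $(u,v)$ set equal to zero,
they span $D(m-1,e)[1]$.
\end{enumerate}
These complexes, the bound in the next lemma, and the idea of building up from
a cone all appear in~\cite{VZ}. The single induction below replaces the use
made there of the Nerve Lemma and of a Mayer--Vietoris sequence.

\begin{lemma}\label{lem.D}
Let $e\geq1$. If $s<m$ and $3s<2m+e-2$, then $H_sD(m,e)=0$.
\end{lemma}

\begin{proof}
Induct on $m$, the case $m=0$ being trivial. Choose an ordinary element $r$ and
a terminal element $c$. Consider the forests in which no arc, except possibly
$(r,c)$, leaves $r$ or enters $c$. Adding $(r,c)$ to such a forest cannot close
a cycle, since $c$ is terminal. So they span a cone, which is acyclic, and we
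may replace $D(m,e)$ by the quotient $Q$. A basis of $Q$ is given by the
forests that contain an arc $(r,v)$ with $v\neq c$ or an arc $(u,c)$ with
$u\neq r$.

If $e\geq2$, take the subcomplex of $Q$ in which no arc enters $c$. Sort its
forests by the arc $(r,v)$, and the remaining forests by the arc $(u,c)$. By
(ii) and (iii) there is an exact sequence
\[
 0\to\bigoplus_vD(m-1,e-1)[1]\to Q\to\bigoplus_uD(m-1,e)[1]\to0.
\]
If $e=1$, take instead the subcomplex in which no arc leaves $r$. By (i) and
(iii) we obtain
\[
 0\to\bigoplus_uD(m-2,2)[1]\to Q\to\bigoplus_vD(m-1,1)[1]\to0,
\]
where the sums are empty if $m=1$.

For every $D(m',e')$ that occurs, $e'\geq1$ and $2m'+e'\geq2m+e-3$, so that
$3(s-1)<2m'+e'-2$. Also $s-1<m'$. This is clear when $m'=m-1$, and for
$D(m-2,2)$ it follows from $3(s-1)<2m'$. By induction the outer terms have no
homology in degree $s$, and so neither does $Q$.
\end{proof}

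\begin{proof}[Proof of Theorem~\ref{thm.conn}]
With $n=p+1$, the claim is that $H_sD(n,0)=0$ when $3s<2n-3$. This is trivial
for $n=1$. For $n>1$, sort the forests by the arc, if any, that leaves a fixed
element. By (i) and (iii),
\[
 0\to D(n-1,1)\to D(n,0)\to\bigoplus D(n-1,0)[1]\to0
\]
is exact. The inequality $3s<2n-3$ implies $s<n-1$, so Lemma~\ref{lem.D}
applies to the left term. It also implies $3(s-1)<2(n-1)-3$, so induction
applies to the right term.
\end{proof}

\subsection{Finite generation}

For a free $k\Sigma_n$-module $F_t$, the complex
$\Sym_*^{(n-1)}\otimes_{\Sigma_n}F_t$ is a sum of copies of $\Sym_*^{(n-1)}$.
Theorem~\ref{thm.conn} therefore gives, for every $V$,
\begin{equation}\label{eq.van}
 \Tor_i^{k\Sigma_n}\big(\Sym_*^{(n-1)},V\big)=0\qquad\text{if }3i<2n-3.
\end{equation}
If $k$ is Noetherian and $V$ is finitely generated, then $V$ has a resolution
by free modules of finite rank, so these $\Tor$ groups are finitely generated
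for all $i$. In the situation of Theorem~\ref{thm.ss}, which includes that
of~\cite[Ch.~4]{A1}, Corollary~\ref{cor.fg} now follows: each total degree of
$E^1$ has finitely many non-zero terms, all finitely generated.

The corollary for an algebra whose unit does not split is the case
$M=B_*^{sym}A$ of the next proposition. A closely related finiteness property
of $\uk$ is stated in~\cite{AF}.

\begin{prop}
Let $M$ be a $\Delta S$-module.
\begin{enumerate}
\item[(a)] If $M(T)=0$ whenever $\#T<n$, then $H_i(\Delta S;M)=0$ for
$3i<2n-3$.
\item[(b)] If $k$ is Noetherian and every $M(T)$ is finitely generated, then so
is every $H_i(\Delta S;M)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M_j\subset M$ be generated by the $M(T)$ with $\#T\leq j$, so that
$M_0=0$. The quotient $N_j=M_j/M_{j-1}$ vanishes on sets of size less than $j$,
and is generated by its value $V$ on a set of size $j$. A non-injective
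morphism from that set factors through a smaller one. Hence
$g\otimes v\mapsto g_*(v)$ defines a surjection
$J_j\otimes_{\Sigma_j}V\to N_j$, whose kernel $R_j$ vanishes on sets of size at
most $j$. By Proposition~\ref{prop.layer} there is an exact sequence
\[
 \Tor_i^{k\Sigma_j}\big(\Sym_*^{(j-1)},V\big)\longrightarrow
 H_i(\Delta S;N_j)\longrightarrow H_{i-1}(\Delta S;R_j).
\]
We prove each statement for all $M$ by induction on $i$, starting at $i=-1$.

In (a), $N_j=0$ for $j<n$. For $j\geq n$ the outer terms vanish,
by~\eqref{eq.van} and by induction. So $H_i(\Delta S;M_j)=0$ for all $j$, and
$M=\bigcup M_j$.

In (b), $R_j$ has finitely generated values, so both outer terms are finitely
generated. Hence so is $H_i(\Delta S;M_j)$ for every $j$. By (a) applied to
$M/M_j$, this module maps onto $H_i(\Delta S;M)$ when $j$ is large.
\end{proof}

\section{Low-Degree Symmetric Homology}

\subsection{Cocycles}

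Let $Z$ be a finite set, possibly empty. A \emph{word on $Z$} is a
non-commutative monomial in which each element of $Z$ occurs exactly once. A
\emph{tuple on $Z$} is a list of monomials whose product is a word on $Z$; the
empty monomial $1$ is allowed as an entry. Fix a $k$-module $W$. A function $f$
from triples on $Z$ to $W$ is a \emph{cocycle} if
\begin{equation}\label{eq.four}
 f(ab,c,d)+f(d,ca,b)+f(bca,1,d)+f(d,bc,a)=0,\qquad f(1,a,1)=0.
\end{equation}
For a function $t$ from words on $Z$ to $W$, put
$\delta t(a,b,c)=t(abc)-t(cba)$. This is a cocycle, because the four terms
of~\eqref{eq.four} telescope along
\[
 abcd,\quad dcab,\quad bcad,\quad dbca,\quad abcd.
\]
We shall show that there are no other cocycles. The first lemma is the
multilinear form of the well-known vanishing of $HC_1$ for a free algebra
(cf.~\cite[\S3.1]{L}).

\begin{lemma}\label{lem.pair}
Suppose that a function $g$ on pairs satisfies $g(a,b)=-g(b,a)$ and
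$g(ab,c)+g(bc,a)+g(ca,b)=0$. Then $g(a,b)=t(ab)-t(ba)$ for some $t$.
\end{lemma}

\begin{proof}
If $Z$ is empty, $g(1,1)$ is killed by $2$ and by $3$, so it is zero. Otherwise
choose $x\in Z$ and put $t(uxv)=g(u,xv)$. By skew-symmetry we may assume that
$a=uxv$. The relation for $(u,xv,b)$ then gives
$g(a,b)=g(u,xvb)-g(bu,xv)=t(ab)-t(ba)$.
\end{proof}

Call a function $f$ on triples \emph{reduced} if it changes sign under each
transposition of its arguments, vanishes when an argument is $1$, and satisfies
\begin{equation}\label{eq.three}
 f(ab,c,d)+f(bc,a,d)+f(ca,b,d)=0.
\end{equation}

\begin{lemma}\label{lem.reduce}
Let $f$ be a cocycle. Then $f-\delta t$ is reduced for some $t$. If $f(a,b,1)$
is identically zero, then $f$ itself is reduced.
\end{lemma}

\begin{proof}
Substitute $1$ for some of the variables in~\eqref{eq.four}. In turn,
\begin{align*}
 a=b=d=1&:\quad f(c,1,1)=0,\\
 c=d=1&:\quad f(1,a,b)=-f(1,b,a),\\
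 a=d=1&:\quad f(b,c,1)=-f(1,c,b).
\end{align*}
Thus $g(a,b):=f(a,b,1)=f(1,a,b)$ is skew-symmetric, and the substitution $d=1$
gives the other hypothesis of Lemma~\ref{lem.pair}. So
$f(a,b,1)=\delta t(a,b,1)$ for some $t$, and it remains to prove the last
assertion.

Suppose then that $f(a,b,1)=0$, and hence $f(1,a,b)=0$. Now~\eqref{eq.four}
gives, in turn,
\begin{align*}
 a=b=1&:\quad f(c,1,d)=0,\\
 b=1&:\quad f(a,c,d)=-f(d,c,a),\\
 c=1&:\quad f(d,a,b)=-f(d,b,a).
\end{align*}
These two transpositions generate the symmetric group on three letters, so $f$
is skew-symmetric, and~\eqref{eq.four} becomes~\eqref{eq.three}.
\end{proof}

\begin{lemma}\label{lem.potential}
Every reduced function is $\delta t$ for some $t$ that is invariant under
cyclic rotation of words.
\end{lemma}

\begin{proof}
Induct on $\#Z$. If $Z$ is empty, then $f=0$. Otherwise choose $x\in Z$. For a
function $t$ on the words on $Z\setminus\{x\}$, let $\hat t$ be the
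rotation-invariant function on the words on $Z$ determined by
$\hat t(wx)=t(w)$. Then $\delta\hat t$ is reduced, by Lemma~\ref{lem.reduce},
and
\begin{equation}\label{eq.hat}
 \delta\hat t(a,b,cx)=t(abc)-t(bac).
\end{equation}
We shall subtract two functions of this kind from the given reduced function
$f$, leaving zero.

\smallskip\noindent\textbf{Step 1.}
Lemma~\ref{lem.pair} applies to $g(a,b)=f(a,b,x)$, as a function of pairs on
$Z\setminus\{x\}$. By~\eqref{eq.hat} with $c=1$, after subtracting some
$\delta\hat t$ we may assume that $f(a,b,x)=0$ for all $a$ and $b$.

\smallskip\noindent\textbf{Step 2.}
Put $h(a,b,c)=f(a,b,cx)$, a function of triples on $Z\setminus\{x\}$. It
satisfies~\eqref{eq.three}, is skew in $a$ and $b$, and vanishes for $c=1$.
Relation~\eqref{eq.three} for $f$ at $(c,x,b,a)$ reads
\[
 f(cx,b,a)+f(xb,c,a)+f(bc,x,a)=0.
\]
The first term is $-h(a,b,c)$, and the last is zero by Step~1. So
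$h(a,b,c)=f(xb,c,a)$, which is skew in $a$ and $c$. Therefore $h$ is reduced.
By induction $h=\delta t$ with $t$ rotation-invariant, whence
$h(a,b,c)=t(abc)-t(bac)$. By~\eqref{eq.hat}, after subtracting $\delta\hat t$
we may assume that $f$ vanishes whenever one of its arguments ends in $x$.

\smallskip\noindent\textbf{Step 3.}
Every triple on $Z$ has, up to order, the form $(axb,c,d)$.
By~\eqref{eq.three},
\[
 f(axb,c,d)=-f(bc,ax,d)-f(cax,b,d)=0.\qedhere
\]
\end{proof}

\subsection{Partial resolution}

\begin{proof}[Proof of Theorem~\ref{thm.low}]
The $(m+1)$-tuples on $Z$ form a basis of $P^{[m]}(Z)$. The formulas for
$\partial_1$ and $\partial_2$ are linear combinations of morphisms of
$\Delta S$, so they define a sequence
\begin{equation}\label{eq.res}
 0\longleftarrow\uk\longleftarrow P^{[0]}
 \stackrel{\partial_1}{\longleftarrow}P^{[2]}
 \stackrel{\partial_2}{\longleftarrow}P^{[3]}\oplus P^{[0]},
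\end{equation}
in which each word is sent to $1\in k$. It is a complex, by the telescoping
sum above. We check exactness at each object $Z$.

Modulo the image of $\partial_1$ we have $abc\equiv cba$, and in particular
$ab\equiv ba$. For letters $x$ and $y$, it follows that
\[
 uxyv\equiv xyvu\equiv vuyx\equiv uyxv.
\]
So all words on $Z$ are congruent, and~\eqref{eq.res} is exact at $P^{[0]}$.

Next let $W=P^{[2]}(Z)/\mathrm{im}\,\partial_2$. The quotient map
$f:P^{[2]}(Z)\to W$ is a cocycle. By Lemmas~\ref{lem.reduce}
and~\ref{lem.potential}, $f=t\circ\partial_1$ for some linear map
$t:P^{[0]}(Z)\to W$. Hence
$\ker\partial_1\subset\ker f=\mathrm{im}\,\partial_2$.

Thus~\eqref{eq.res} is the beginning of a projective resolution of $\uk$.
Tensoring it over $\Delta S$ with $B_*^{sym}A$ gives the complex of the
theorem.
\end{proof}

\end{document}
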